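# Kempe chains and the Lin–Ma symmetry on weakly increasing trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ma proved that odd-degree nodes and even-degree nodes on odd levels are symmetrically distributed on weakly increasing trees. They strengthened this to a partial γ-expansion of the multiset Schett polynomials, with coefficients that count trees by their "active" nodes. We give a short proof of both theorems. Weakly increasing trees correspond to properly 3-edge-coloured binary trees, and the three statistics become the numbers of leaves of the three colours. Exchanging two colours everywhere gives the symmetry. Exchanging them along individual Kempe chains gives the γ-expansion, with exactly the coefficients of Lin and Ma.

## 1. Introduction

### The theorems

Let $M$ be a multiset of $p\ge1$ positive integers. A *weakly increasing tree* on $M$ [11] is a plane tree whose $p+1$ nodes are labelled by $M\cup\{0\}$ so that labels weakly increase away from the root, and from left to right among siblings. Let $\mathcal T_M$ be the set of these trees. The *degree* $\deg v$ of a node is its number of children, and its *level* $\operatorname{lev}v$ is its distance from the root. For $T\in\mathcal T_M$, let

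- $\mathsf{ee}(T)$ be the number of even-degree nodes on even levels,
- $\mathsf{oe}(T)$ be the number of even-degree nodes on odd levels,
- $\mathsf{odd}(T)$ be the number of odd-degree nodes.

The *multiset Schett polynomial* and its reduced form are

$$
S_M=\sum_{T\in\mathcal T_M}x^{\mathsf{ee}(T)}y^{\mathsf{oe}(T)}z^{\mathsf{odd}(T)},
\qquad
\hat S_M=\sum_{T\in\mathcal T_M}x^{\lfloor\mathsf{ee}(T)/2\rfloor}y^{\lfloor\mathsf{oe}(T)/2\rfloor}z^{\lfloor\mathsf{odd}(T)/2\rfloor}.
$$

**Theorem A** (Lin–Ma [10, Theorem 1.5]). *There is an involution on $\mathcal T_M$ that preserves $\mathsf{ee}$ and exchanges $\mathsf{oe}$ with $\mathsf{odd}$. In particular, $S_M(x,y,z)=S_M(x,z,y)$.*

Following [10], call a node $u$ *active* if

- **(a)** $u$ has odd level;
- **(b)** $u$ is the $k$-th child of its parent, with $k$ odd;
- **(c)** either $u$ has a next sibling $u'$ on its right and $\deg u\equiv\deg u'\pmod 2$, or $u$ has no next sibling and $\deg u$ is odd.

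Let $\mathsf{act}(T)$ be the number of active nodes. Let $\mathsf{eact}(T)$ and $\mathsf{oact}(T)$ count those of even and of odd degree.

**Theorem B** (Lin–Ma [10, Theorem 1.7]). *We have*

$$
\hat S_M=\sum_{i,j\ge0}\hat\gamma_{M,i,j}\;x^i(yz)^j(y+z)^{\lfloor p/2\rfloor-i-2j},
$$

*where $\hat\gamma_{M,i,j}$ is the number of $T\in\mathcal T_M$ with $\lfloor\mathsf{ee}(T)/2\rfloor=i$, $\mathsf{eact}(T)=0$ and $\mathsf{act}(T)=\lfloor p/2\rfloor-i-2j$. Consequently, the coefficient of each $x^i$ in $\hat S_M(x,y,1)$ is palindromic and unimodal.*

### Previous proofs

For $M=\{1,\dots,n\}$, Theorem A is due to Liu [12]. For general $M$, Lin and Ma [10] prove the symmetry in three ways:

1. by a recursively defined involution, checked by induction in three cases;
2. by generating functions, using a quintic equation and computer algebra;
3. by a group action on binary trees, which also proves Theorem B.

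The third is the only earlier proof of Theorem B known to us. It needs a specially designed traversal order, an auxiliary class of "dynamic" nodes, and five lemmas about these and the action. The last of them, [10, Lemma 4.10], says that

$$
\mathsf{oe}(T)-2\,\mathsf{eact}(T)=\mathsf{odd}(T)-2\,\mathsf{oact}(T), \tag{1}
$$

and is proved by an induction with nine cases, some further subdivided.

Later, Lin, Liu, Wang and Zang [8] showed that $S_M(1,y,z)$ counts weakly increasing binary trees by their odd left and odd right chains (see also [9, §1]). Once that result is established, the symmetry of $S_M$ follows by reflection. Other bijections on weakly increasing trees appear in [2, 6, 7].

### What is new

The theorems are Lin and Ma's, and our contribution is the proof. We show that $\mathsf{ee}$, $\mathsf{oe}$ and $\mathsf{odd}$ count the leaves of each colour in a proper edge colouring (Lemma 1). We then show that active nodes correspond to Kempe chains whose two ends have the same colour (Lemma 2).

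After Lemma 1, every operation is a recolouring of a fixed tree. No vertex moves, so there is no traversal order to maintain and no change of level or degree to track. Identity (1) becomes immediate, because both sides count the chains whose ends have different colours. The complete proof is in Sections 2 and 3, and it uses no result of [8] or [10]. Section 4 obtains the result of [8] as a by-product.

The ingredients are classical. The first-child/next-sibling correspondence [5, §2.3.2] is also used in [10]. The equivalence between proper 3-edge-colourings of a binary tree and two-way choices at its vertices is familiar from the four-colour problem (see [1, Lemma 5.7]). Exchanging two colours along a chain is Kempe's device [4]. Deriving a γ-expansion from independent switches goes back to Foata and Strehl [3].

## 2. Coloured trees and Theorem A

A *binary tree on $M$* will mean a rooted tree with $p$ internal vertices, each having exactly two children, and $p+1$ unlabelled leaves. The internal vertices are labelled by $M$, weakly increasing downwards. We attach a dangling edge, the *stem*, above the top vertex, so that every internal vertex meets three edges. The tree is *ordered* if the two edges below each internal vertex are designated left and right.

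A *coloured tree* is an **unordered** binary tree on $M$ whose edges are coloured $x,y,z$ so that

- the stem has colour $x$, and
- the three edges at each internal vertex have three different colours.

A leaf takes the colour of its edge, and the *weight* of the tree is the product of its leaf colours. Coloured trees are considered up to isomorphisms preserving the stem, labels and colours. Each vertex is determined by the sequence of colours leading to it from the stem. Hence a coloured tree has no nontrivial automorphism, even when labels repeat.

For $\ell,k\ge0$ put

$$
\chi(\ell,k)=\begin{cases}
x&\text{if $k$ is even and $\ell$ is even},\\
y&\text{if $k$ is even and $\ell$ is odd},\\
z&\text{if $k$ is odd}.
\end{cases}
$$

The monomial of $T$ in $S_M$ is then $\prod_v\chi(\operatorname{lev}v,\deg v)$. The key observation is that

$$
\{\chi(\ell,k),\ \chi(\ell+1,0),\ \chi(\ell,k+1)\}=\{x,y,z\}. \tag{2}
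$$

Indeed, one of $\chi(\ell,k)$ and $\chi(\ell,k+1)$ is $z$ and the other is $\chi(\ell,0)$, while $\{\chi(\ell,0),\chi(\ell+1,0)\}=\{x,y\}$.

Given $T\in\mathcal T_M$, build a tree $C(T)$ as follows. Its internal vertices are the non-root nodes of $T$, with their labels. Each node $v$ of $T$ contributes edges $(v,0),(v,1),\dots,(v,\deg v)$, which may be pictured as the gaps before, between and after its children.

- If $u$ is the $k$-th child of $v$, then the edge above $u$ is $(v,k-1)$, and the edges below $u$ are $(u,0)$ and $(v,k)$.
- The edge $(\text{root},0)$ is the stem. The edge $(v,\deg v)$ ends in a leaf, called *the leaf of $v$*.
- The edge $(v,k)$ has colour $\chi(\operatorname{lev}v,k)$.

Thus the edges $(v,0),\dots,(v,\deg v)$ form a downward path through the children of $v$ to the leaf of $v$.

**Lemma 1.** *The map $C$ is a bijection from $\mathcal T_M$ to the coloured trees on $M$, and $C(T)$ has weight $x^{\mathsf{ee}(T)}y^{\mathsf{oe}(T)}z^{\mathsf{odd}(T)}$.*

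*Proof.* First ignore the colours, and call $(u,0)$ the left edge and $(v,k)$ the right edge below $u$. These lead to the first child and to the next sibling of $u$, or to a leaf when there is none. This is the classical bijection between plane trees and ordered binary trees. The conditions on the labels of $T$ say exactly that the label of each non-root node is at most those of its first child and its next sibling. So $\mathcal T_M$ corresponds bijectively to the ordered binary trees on $M$.

Give the edge $(v,k)$ the *state* $(\operatorname{lev}v,k)$. In the ordered binary tree, the stem has state $(0,0)$. Below an edge of state $(\ell,k)$, the left edge has state $(\ell+1,0)$ and the right edge has state $(\ell,k+1)$. By (2), applying $\chi$ to the states and forgetting the order gives a coloured tree, namely $C(T)$.

Conversely, every coloured tree has exactly one ordering that produces its colours. To find it, work downwards from the stem, which has colour $x=\chi(0,0)$. Suppose the edge above an internal vertex has state $(\ell,k)$ and colour $\chi(\ell,k)$. By (2), the two edges below have the distinct colours $\chi(\ell+1,0)$ and $\chi(\ell,k+1)$. The first must be the left edge and the second the right edge, and with this choice their colours agree with their states. Hence $C$ is a bijection.

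Finally, the leaf of $v$ has colour $\chi(\operatorname{lev}v,\deg v)$, which gives the weight. ∎

**Proof of Theorem A.** Exchange the colours $y$ and $z$ on all edges. This is an involution on coloured trees. It keeps the number of $x$-leaves and exchanges the numbers of $y$-leaves and $z$-leaves. Now apply Lemma 1. ∎

**Example.** Here are a tree $T$ on $\{1,1,2,2\}$, its coloured tree $C(T)$ of weight $x^3z^2$, and its image under the involution, whose monomial is $x^3y^2$. Stars denote leaves.

```
     T                 C(T)                 image of T

                        |x
     0                  1                        0
    / \             y /   \ z                   / \
   1   2            1       2                  1   1
   |   |          x/ \z   y/ \x               / \
   1   2          *   *   2   *              2   2
                        x/ \z
                        *   *
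```

## 3. Kempe chains and Theorem B

Delete the $x$-edges of a coloured tree. Every internal vertex keeps exactly two edges. The remaining edges therefore form vertex-disjoint paths, each joining two leaves, and every leaf of colour $y$ or $z$ is an end of exactly one of them. Call these paths *chains*. A chain has type $yy$, $zz$ or $yz$ according to the colours of its ends.

**Lemma 2.** *The tree $C(T)$ has $\mathsf{eact}(T)$ chains of type $yy$ and $\mathsf{oact}(T)$ chains of type $zz$.*

*Proof.* Each chain has a unique highest vertex, and these highest vertices are exactly the internal vertices lying directly below an $x$-edge. If $u$ is the $k$-th child of $v$, then the edge $(v,k-1)$ above $u$ has colour $x$ exactly when $\operatorname{lev}v$ is even and $k$ is odd. So chains correspond to the nodes $u$ satisfying (a) and (b).

Follow the chain down from such a node $u$ in both directions.

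- In one direction it runs along $(u,0),\dots,(u,\deg u)$, since $u$ has odd level and so none of these edges has colour $x$. It ends at the leaf of $u$.
- In the other direction it starts with $(v,k)$, of colour $z$. If $u$ has no next sibling, it ends there, at a $z$-leaf. Otherwise it reaches the next sibling $u'$, also of odd level, and runs along $(u',0),\dots,(u',\deg u')$ to the leaf of $u'$.

The leaf of an odd-level node has colour $y$ if the node has even degree, and colour $z$ otherwise. So the two ends have the same colour exactly when (c) holds. That colour is then $y$ or $z$ according as $\deg u$ is even or odd. ∎

In particular, both sides of (1) count the $yz$-chains.

**Proof of Theorem B.** To *switch* a chain is to exchange $y$ and $z$ along it. The result is a coloured tree with the same $x$-edges, and hence with the same chains. Switching turns a $yy$-chain into a $zz$-chain and vice versa, and it does not affect any other chain.

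Given a coloured tree, mark all its $yy$-chains and switch them. This gives a coloured tree with no $yy$-chain, together with a marked subset of its $zz$-chains. The map is a bijection onto all such pairs, since switching the marked chains is its inverse.

By Lemmas 1 and 2, the coloured trees with no $yy$-chain are the trees $C(T)$ with $\mathsf{eact}(T)=0$. Such a tree has $\mathsf{ee}(T)$ leaves of colour $x$, $\mathsf{oe}(T)$ chains of type $yz$, and $\mathsf{act}(T)$ chains of type $zz$. Each $zz$-chain contributes $y^2$ to the original weight if it is marked, and $z^2$ if it is not. Therefore

$$
S_M=\sum_{\substack{T\in\mathcal T_M\\ \mathsf{eact}(T)=0}}x^{\mathsf{ee}(T)}\,(yz)^{\mathsf{oe}(T)}\,(y^2+z^2)^{\mathsf{act}(T)}. \tag{3}
$$

To obtain $\hat S_M$, halve the exponents of every monomial and round down. The term of $T$ in (3) becomes $x^i(yz)^j(y+z)^{\mathsf{act}(T)}$, where $i=\lfloor\mathsf{ee}(T)/2\rfloor$ and $j=\lfloor\mathsf{oe}(T)/2\rfloor$.

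It remains to express $\mathsf{act}(T)$ in terms of $i$ and $j$. Let $\varepsilon\in\{0,1\}$ be the parity of $p$. The degrees in $T$ sum to $p$, so $\mathsf{odd}(T)=\mathsf{oe}(T)+2\,\mathsf{act}(T)$ has parity $\varepsilon$. Hence $\mathsf{oe}(T)=2j+\varepsilon$. Counting the leaves of $C(T)$ gives

$$
p+1=\mathsf{ee}(T)+2\,\mathsf{oe}(T)+2\,\mathsf{act}(T).
$$

Thus $\mathsf{ee}(T)=2i+1-\varepsilon$, and substituting yields $\mathsf{act}(T)=\lfloor p/2\rfloor-i-2j$. Collecting terms gives the stated expansion.

For fixed $i$, put $d=\lfloor p/2\rfloor-i$. The polynomials $y^j(1+y)^{d-2j}$ are palindromic and unimodal with common centre $d/2$, so the same holds for their nonnegative combinations. ∎

## 4. Two by-products

Coloured trees also give quick proofs of two other known descriptions of $S_M$. Neither is needed above.

**Corollary 3** (Lin–Ma [10, Theorem 1.6]). *Let $D$ be the derivation with $Dx=yz$, $Dy=xz$ and $Dz=xy$. Then $S_{\{1,\dots,n\}}$ is the Schett polynomial $D^nx$.*

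*Proof.* For $n=1$ both equal $yz$. For $n>1$, each coloured tree on $\{1,\dots,n\}$ arises exactly once from one on $\{1,\dots,n-1\}$ by turning a leaf into an internal vertex labelled $n$, with two leaves below it. In the weight, the colour of that leaf is replaced by the product of the other two colours. Summing over the leaves applies $D$. ∎

For an ordered binary tree $B$, let $\mathsf{olc}(B)$ be the number of maximal paths of left edges that contain an odd number of internal vertices. Define $\mathsf{orc}(B)$ in the same way using right edges.

**Corollary 4** (Lin–Liu–Wang–Zang [8], as stated in [9, §1]). *We have $S_M(1,y,z)=\sum_B y^{\mathsf{olc}(B)}z^{\mathsf{orc}(B)}$, where the sum is over the ordered binary trees on $M$.*

*Proof.* Colour the stem of $B$ with $x$. Below an edge of colour $x$, $y$ or $z$, colour the (left, right) edges $(y,z)$, $(x,z)$ or $(y,x)$ respectively. Then forget the order. This is a bijection onto the coloured trees, because the same rule recovers left and right at each vertex.

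Left edges never have colour $z$, and right edges never have colour $y$. So a maximal path of left edges is coloured $y,x,y,x,\dots$ from the top. It ends in a $y$-leaf exactly when it contains an odd number of internal vertices. Hence there are $\mathsf{olc}(B)$ leaves of colour $y$, and symmetrically $\mathsf{orc}(B)$ leaves of colour $z$. Now apply Lemma 1. ∎
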